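\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OS}{\mathbf{OS}}
\newcommand{\Ban}{\mathbf{Ban}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Chu}{\mathbf{Chu}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Operator Spaces, Separable Subspaces and a Short Proof of
Local Presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Lindenhovius and
Zamdzhiev that operator spaces and complete contractions form a locally
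countably presentable category, whose countably-presentable objects are
exactly the separable spaces. The proof rests on one lemma: every
countable subset of a countably-directed colimit lies in a completely
isometric copy of a closed subspace of a single stage. It uses neither
the local presentability of Banach spaces nor any theorem about locally
presentable categories. The associated models of Intuitionistic and
Classical Linear Logic then follow as before.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A quantum system is described by trace-class operators in the
Schr\"odinger picture and by bounded operators in the Heisenberg picture.
Both descriptions are operator spaces \cite{ER,Pisier}, and in both the
quantum channels are complete contractions. Starting from the category
$\OS$ of operator spaces and complete contractions, Lindenhovius and
Zamdzhiev \cite{LZ} built a model of linear logic whose negation exchanges
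the two pictures.

Their construction depends on the following theorem: \emph{$\OS$ is
locally countably presentable, and its countably-presentable objects are
the separable operator spaces}. They give the proof in a separate paper
\cite{LZcat}, which first develops the theory for the category $\Ban$ of
Banach spaces and contractions and then extends it to matrix norms. A
second proof of local presentability, due to Hefford \cite{Hefford},
exhibits $\OS$ as a localisation of a category of $\Ban$-enriched
profunctors. This leads us to ask:
\begin{center}
Can the theorem be read off directly from the\\
axioms of an operator space?
\end{center}
We show that it can. The main task is to factor a map from a separable
space into a countably-directed colimit through one stage of the diagram.
If the map is lifted point by point, one still has to make the lift
linear and completely contractive. We lift instead a \emph{subspace
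containing its range}, with all its matrix norms, and the factorisation
is then a composite of two complete contractions. Such subspaces can be
lifted before the candidate colimit is even known to be normed, so the
same lemma also proves that it is an operator space.

Section~\ref{sec:cat} fixes the categorical terminology.
Section~\ref{sec:os} contains the whole proof, the key step being
Lemma~\ref{lem:lift}. Section~\ref{sec:ll} records the consequences for
linear logic. Section~\ref{sec:discuss} compares the argument with the
earlier ones and credits the ideas that it borrows.

\section{Categorical Preliminaries}
\label{sec:cat}

Only definitions are needed from the theory of locally presentable
categories \cite{AR,Borceux}.

\begin{definition}[Countably-directed Diagram]
A poset $\Lambda$ is \emph{countably directed} if each of its countable
subsets is bounded above. A \emph{countably-directed diagram} in a
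category $\CC$ is a functor $D\colon\Lambda\to\CC$ on such a poset. Its
objects are written $D_\lambda$ and its morphisms
$D_{\lambda,\nu}\colon D_\lambda\to D_\nu$, for $\lambda\le\nu$.
\end{definition}

\begin{definition}
An object $X$ is \emph{countably-presentable} if $\CC(X,-)$ preserves
colimits of countably-directed diagrams. Explicitly, for every such
diagram $D$ with colimit $(C,\{c_\lambda\})$:
\begin{itemize}
\item[(P1)] each $f\colon X\to C$ equals $c_\mu\circ g$ for some $\mu$
  and some $g\colon X\to D_\mu$;
\item[(P2)] if $g,g'\colon X\to D_\lambda$ satisfy
  $c_\lambda\circ g=c_\lambda\circ g'$, then
  $D_{\lambda,\nu}\circ g=D_{\lambda,\nu}\circ g'$ for some
  $\nu\ge\lambda$.
\end{itemize}
\end{definition}

\begin{definition}
A set $\mathcal S$ of objects is a \emph{strong generating set} if
morphisms with domain in $\mathcal S$ distinguish parallel morphisms, and
if a monomorphism $m\colon A\to B$ is invertible as soon as every
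morphism $S\to B$ with $S\in\mathcal S$ factors through it.
\end{definition}

\begin{definition}[{\cite[Definition 5.2.1]{Borceux}}]
\label{def:lp}
A \emph{locally countably presentable} category is a cocomplete category
with a strong generating set of countably-presentable objects.
\end{definition}

\section{The Category of Operator Spaces}
\label{sec:os}

After fixing notation, we verify the three requirements of
Definition~\ref{def:lp} in turn.

\subsection{Preliminaries on Operator Spaces}

We write $\Vect$ for the category of complex vector spaces,
$\mathbb N=\{1,2,\dots\}$, and $M_n(X)$ for the $n\times n$ matrices with
entries in $X$. A \emph{matrix over $X$} is an element of some $M_n(X)$.
Linear maps act on matrices entry by entry, and we keep the same symbol
for this action.

\begin{definition}
An \emph{operator space} is a complex vector space $X$ with a norm on
each $M_n(X)$, subject to the following axioms:
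\begin{itemize}
\item[(B)] $X=M_1(X)$ is complete;
\item[(M1)] $\norm{x\oplus y}=\max\{\norm x,\norm y\}$ for all matrices
  $x,y$ over $X$, where $x\oplus y$ is the block diagonal matrix;
\item[(M2)] $\norm{\alpha x\beta}\le\norm\alpha\norm x\norm\beta$ for
  $x\in M_n(X)$ and $\alpha,\beta\in M_n(\mathbb C)$, where scalar
  matrices carry the operator norm.
\end{itemize}
A linear map $u\colon X\to Y$ is a \emph{complete contraction} if
$\norm{u(x)}\le\norm x$ for all matrices $x$ over $X$, and a
\emph{complete isometry} if equality always holds. Operator spaces and
complete contractions form the category $\OS$.
\end{definition}

By (M2), permuting rows or columns preserves norms. So, by (M1), a matrix
with a single non-zero entry has the norm of that entry, and therefore
\begin{equation}
\label{eq:entries}
\norm{[x_{ij}]}\le\sum_{i,j}\norm{x_{ij}}.
\end{equation}
In particular, entrywise convergence of matrices implies convergence in
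norm.

We use two constructions, for which the axioms are immediate. A closed
subspace of an operator space is an operator space. So is the space
$\bigoplus^\infty_i Y_i$ of bounded families of elements of operator
spaces $Y_i$, where a matrix with components $y_i\in M_n(Y_i)$ has norm
$\sup_i\norm{y_i}$.

\subsection{Colimits in $\OS$}

One construction yields colimits of every shape.

\begin{proposition}
\label{prop:cocomplete}
Every small diagram $D$ in $\OS$ has a colimit.
\end{proposition}
\begin{proof}
Let $(V,\{c_j\})$ be the colimit of $D$ in $\Vect$. Call a linear map
$\varphi$ from $V$ to an operator space \emph{admissible} if every
$\varphi\circ c_j$ is a complete contraction. Admissible maps correspond
exactly to cocones of $D$ in $\OS$, so we need a universal one. For a
matrix $v$ over $V$, put
\[
p(v)=\sup\{\norm{\varphi(v)} : \varphi\text{ admissible}\}.
\]
The zero map is admissible, and $p(v)$ is finite by \eqref{eq:entries},
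because each entry of $v$ is a finite sum of vectors of the form
$c_j(x)$.

For each pair $i=(v,k)$ with $k\in\mathbb N$, choose an admissible
$\varphi_i\colon V\to Y_i$ with $\norm{\varphi_i(v)}\ge p(v)-1/k$. The
map $\Phi=(\varphi_i)_i\colon V\to\bigoplus^\infty_iY_i$ is admissible
and satisfies $\norm{\Phi(v)}=p(v)$ for all matrices $v$. Let $C$ be the
closure of its image. If $\varphi\colon V\to Y$ is admissible, then
$\norm{\varphi(v)}\le\norm{\Phi(v)}$ for all matrices $v$. Hence
$\Phi(v)\mapsto\varphi(v)$ is well defined and extends uniquely to a
complete contraction $C\to Y$. Thus $\Phi\colon V\to C$ is universal.
\end{proof}

\subsection{Strong Generators in $\OS$}

A separable operator space has at most $2^{\aleph_0}$ elements. We may
therefore fix a set $\mathcal S$ of separable operator spaces that
contains one from each isomorphism class.

\begin{proposition}
\label{prop:generator}
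Every operator space $X$ is the countably-directed colimit of its closed
separable subspaces. Consequently, $\mathcal S$ is a strong generating
set.
\end{proposition}
\begin{proof}
The closed span of countably many separable subspaces is separable, so
the diagram is countably directed. A cocone on it glues to a unique
function on $X$. This function is linear and completely contractive,
because any finitely many vectors lie in one of the subspaces. This
proves the first claim, and shows that $\mathcal S$ distinguishes
parallel morphisms.

Now let $m\colon A\to X$ be a monomorphism such that the inclusion of
each closed separable $S\subseteq X$ factors as $m\circ g_S$. Since $m$
is monic, the $g_S$ form a cocone, which induces $g\colon X\to A$ with
$m\circ g=\mathrm{id}$. A monomorphism with a right inverse is
invertible.
\end{proof}

\subsection{Local Presentability of $\OS$}

Fix a countably-directed diagram $D\colon\Lambda\to\OS$, and let
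$(V,\{c_\lambda\})$ be its colimit in $\Vect$. Directed colimits of
vector spaces are computed on the underlying sets, and a matrix has
finitely many entries. Hence:
\begin{itemize}
\item[(V1)] every matrix over $V$ equals $c_\lambda(x)$ for some
  $\lambda$ and some matrix $x$ over $D_\lambda$;
\item[(V2)] if $c_\lambda(x)=c_\kappa(y)$, then
  $D_{\lambda,\nu}(x)=D_{\kappa,\nu}(y)$ for some
  $\nu\ge\lambda,\kappa$.
\end{itemize}
For $v\in M_n(V)$, define
\begin{equation}
\label{eq:norm}
\norm v=\inf\{\norm y : \kappa\in\Lambda,\ y\in M_n(D_\kappa),\
c_\kappa(y)=v\}.
\end{equation}
For now, these are only non-negative real functions that vanish at $0$.
The next lemma assumes nothing more about them.

\begin{lemma}[Lifting of Subspaces]
\label{lem:lift}
For every countable $A\subseteq V$ there are $\mu\in\Lambda$ and a closed
subspace $E\subseteq D_\mu$ such that $A\subseteq c_\mu[E]$ and
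\[
\norm{c_\mu(x)}=\norm x\quad\text{for every matrix $x$ over $E$.}
\]
In particular, $c_\mu$ is injective on $E$, the functions \eqref{eq:norm}
make $c_\mu[E]$ an operator space, and $c_\mu\colon E\to c_\mu[E]$ is a
completely isometric isomorphism.
\end{lemma}
\begin{proof}
By (V1) and countable directedness, $A\subseteq c_\lambda[W]$ for some
$\lambda$ and some countable $W\subseteq D_\lambda$. Replace $W$ by its
span over $\mathbb Q+i\mathbb Q$, which is still countable.

For each matrix $w$ over $W$, the function
$\nu\mapsto\norm{D_{\lambda,\nu}(w)}$ is non-increasing on
$\{\nu:\nu\ge\lambda\}$. For each $k\in\mathbb N$, choose an index at
which it is within $1/k$ of its infimum. There are countably many pairs
$(w,k)$, so the chosen indices have an upper bound $\mu$. From $\mu$
onwards, every one of these functions equals its infimum. In other words,
\begin{equation}
\label{eq:stable}
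\norm{D_{\mu,\nu}(x)}=\norm x\quad\text{for all }\nu\ge\mu
\end{equation}
whenever $x$ is a matrix over $D_{\lambda,\mu}[W]$.

Let $E$ be the closure of $D_{\lambda,\mu}[W]$. It is a closed complex
subspace of $D_\mu$, and $A\subseteq c_\mu[E]$. For fixed $\nu$, both
sides of \eqref{eq:stable} are continuous in the entries of $x$, so
\eqref{eq:stable} holds for every matrix $x$ over $E$.

Finally, let $x$ be a matrix over $E$ and suppose that
$c_\mu(x)=c_\kappa(y)$. With $\nu\ge\mu,\kappa$ as in (V2),
\[
\norm x=\norm{D_{\mu,\nu}(x)}=\norm{D_{\kappa,\nu}(y)}\le\norm y.
\]
So $x$ itself attains the infimum that defines $\norm{c_\mu(x)}$.
\end{proof}

We apply the lemma twice, first to identify the colimit and then to
factor maps through it.

\begin{corollary}
\label{cor:colimit}
The functions \eqref{eq:norm} make $V$ an operator space, and
$(V,\{c_\lambda\})$ is the colimit of $D$ in $\OS$.
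\end{corollary}
\begin{proof}
Each instance of a norm axiom, of (M1) or of (M2) involves finitely many
vectors of $V$, and a Cauchy sequence involves countably many. By
Lemma~\ref{lem:lift}, these vectors lie in a subspace that is an operator
space under \eqref{eq:norm}. So the instance holds, and the sequence
converges.

By \eqref{eq:norm}, each $c_\lambda$ is a complete contraction. A cocone
$\{f_\lambda\colon D_\lambda\to Y\}$ in $\OS$ induces a unique linear map
$f\colon V\to Y$. Whenever $v=c_\kappa(y)$, we have
$\norm{f(v)}=\norm{f_\kappa(y)}\le\norm y$. Taking the infimum shows that
$f$ is a complete contraction.
\end{proof}

\begin{theorem}
\label{thm:presentable}
The countably-presentable objects of $\OS$ are exactly the separable
operator spaces.
\end{theorem}
\begin{proof}
Let $X$ have a countable dense subset $X_0$. By
Corollary~\ref{cor:colimit}, it suffices to check (P1) and (P2) for
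$(V,\{c_\lambda\})$.

For (P1), let $f\colon X\to V$ be a complete contraction and apply
Lemma~\ref{lem:lift} to $A=f[X_0]$. The subspace $c_\mu[E]$ is complete,
hence closed, so it contains $f[X]$. Then
\[
g=(c_\mu|_E)^{-1}\circ f\colon X\to E\subseteq D_\mu
\]
is a complete contraction with $c_\mu\circ g=f$.

For (P2), suppose that $c_\lambda\circ g=c_\lambda\circ g'$. For each
$x\in X_0$, (V2) gives an index at which the images of $g(x)$ and $g'(x)$
agree. Let $\nu$ be an upper bound of these indices. The continuous maps
$D_{\lambda,\nu}\circ g$ and $D_{\lambda,\nu}\circ g'$ agree on $X_0$,
hence on $X$.

Conversely, let $X$ be countably-presentable. By
Proposition~\ref{prop:generator} and (P1), the identity of $X$ factors
through the inclusion of a closed separable subspace, which must then be
all of $X$.
\end{proof}

\begin{theorem}
\label{thm:main}
Operator spaces and complete contractions form a locally countably
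presentable category.
\end{theorem}
\begin{proof}
Colimits exist by Proposition~\ref{prop:cocomplete}. The members of the
strong generating set $\mathcal S$ of Proposition~\ref{prop:generator}
are countably-presentable by Theorem~\ref{thm:presentable}.
\end{proof}

\begin{remark}
In place of a strong generating set, \cite[Definition 1.17]{AR} asks for
a set of countably-presentable objects from which every object is
obtained as a countably-directed colimit.
Proposition~\ref{prop:generator} provides this too, so we do not rely on
the equivalence of the two definitions.
\end{remark}

\section{Linear Logic Exponentials}
\label{sec:ll}

The logical results of \cite{LZ} are deduced there from
Theorem~\ref{thm:main} by means of two general categorical theorems. We
repeat this deduction for completeness and claim no simplification of it.
Let $\CC$ be a locally presentable symmetric monoidal closed category
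with internal hom $[-,-]$.
\begin{itemize}
\item[(a)] The forgetful functor from cocommutative comonoids in $\CC$ to
  $\CC$ has a right adjoint (Porst \cite{Porst}). The induced comonad is
  called the \emph{Lafont exponential} \cite{Lafont}.
\item[(b)] Let $\bot$ be an object for which every canonical map
  $X\to[[X,\bot],\bot]$ is a regular monomorphism, so that $\bot$ is in
  particular an internal cogenerator. Then the Chu category
  $\Chu(\CC,\bot)$ is complete, cocomplete and $*$-autonomous, and it has
  a Lafont exponential (Barr \cite{BarrLL,BarrAcc}).
\end{itemize}

\begin{corollary}[\cite{LZ}]
$\OS$ has a Lafont exponential, and so it models Intuitionistic Linear
Logic. Moreover, $\Chu(\OS,\mathbb C)$ is a complete and cocomplete
$*$-autonomous category with a Lafont exponential, and so it models
Classical Linear Logic.
\end{corollary}
\begin{proof}
The operator space projective tensor product makes $\OS$ symmetric
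monoidal closed, with unit $\mathbb C$ and with the completely bounded
maps as internal hom \cite[\S 7.1]{ER}. By Theorem~\ref{thm:main},
statement (a) applies. The canonical map $X\to X^{**}$ is a complete
isometry \cite[\S 3.2]{ER}, so it is the equaliser of the quotient map
$X^{**}\to X^{**}/X$ and the zero map. Hence (b) applies with
$\bot=\mathbb C$.
\end{proof}

\section{Discussion and Related Work}
\label{sec:discuss}

Theorems~\ref{thm:presentable} and~\ref{thm:main} are due to Lindenhovius
and Zamdzhiev \cite{LZ,LZcat}, whose proof is the closest to the one
given here. Several ingredients come from their work or are older.
Formula \eqref{eq:norm} is the matrix version of the colimit norm used
for Banach spaces in \cite[5.2.2e]{Borceux} and \cite[\S 3]{LZcat}. That
countable directedness forces the infimum to be attained is proved in
\cite[\S 3]{LZcat}, where the statement is attributed to \cite{AR}; see
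\cite[Proposition 2.1]{Mihara} for a non-Archimedean version. The nearest
precursor of Lemma~\ref{lem:lift} is the result of \cite[\S 3]{LZcat}
that a countable subset of a countably-directed colimit in $\Ban$ lifts
to one stage with its mutual distances preserved. The supremum in
Proposition~\ref{prop:cocomplete} is the standard device behind
$\ell^1$-sums and maximal operator spaces \cite{Pisier}, and
Proposition~\ref{prop:generator} is the usual way to write a structure as
the union of its small substructures.

What we add is the formulation of Lemma~\ref{lem:lift} and its place at
the start of the argument. The lifting of countable sets in \cite{LZcat}
concerns distances at the first matrix level, so linearity, passage to
the closure and the higher matrix norms remain to be dealt with
afterwards. Lemma~\ref{lem:lift} settles all three at once, because
\eqref{eq:stable} is a closed condition inside the single space $D_\mu$.
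As a result, the axioms for the colimit are inherited rather than checked
one by one, the factorisation in (P1) is a composite, and no preliminary
treatment of $\Ban$ is required. Section~\ref{sec:os} also needs no
$\ell^1$-sums, quotients, duals or trace-class operators, and no
description of the monomorphisms of $\OS$. The smaller generating sets of
trace-class spaces found in \cite{LZ} are of independent interest, but
the theorem does not depend on them.

Hefford \cite{Hefford} identifies matricially normed spaces with
$\Ban$-enriched endoprofunctors on a category of matrices. He obtains
their local presentability from that of $\Ban$ and transfers it to $\OS$
along a localisation. That approach also explains the tensor products of
operator spaces and gives an enriched form of the theorem, which we do
not address. For the theorem of \cite{LZ}, our argument dispenses with
the enriched category theory, the localisation and the prior result for
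$\Ban$.

Chirvasitu and Thompson \cite{CT} extend local presentability to
non-complete operator spaces, operator systems and unital operator
algebras. They take from \cite{LZcat} the local presentability of $\OS$
and the fact that its countably-directed colimits are computed on
underlying sets. Theorem~\ref{thm:main} and Corollary~\ref{cor:colimit}
give short proofs of both.

\end{document}
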